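# A short proof of the Frank–Sabin Weyl law for singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank and Sabin proved that the spectral function of a Schrödinger operator with a Kato class potential on a closed three-manifold obeys Weyl's law with the sharp remainder, once an explicit correction term is added. We give a short, elementary proof, with the same correction term, the same non-asymptotic error bound and the same regularity of the metric. Iterating a mean value identity for one eigenfunction gives an exact formula for band-limited functions of the operator, and one smoothing argument finishes the proof. We also recover their three Weyl laws, two of them under weaker hypotheses.

## 1. Results

Let $M$ be a closed connected three-manifold with a $C^4$ Riemannian metric, distance $d$, volume element $dy$ and injectivity radius $\rho$. Put
$$\omega_V(r)=\sup_{x\in M}\int_{d(x,y)<r}\frac{|V(y)|}{d(x,y)}\,dy .$$
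A real function $V$ is in the *Kato class* if $\omega_V(r)\to0$ as $r\to0$. The operator $H=-\Delta+V$ then has an orthonormal basis of real continuous eigenfunctions $\varphi_j$, with eigenvalues $E_j\to\infty$ (Lemma 4). We study
$$e(\lambda,x)=\sum_{E_j\le\lambda^2}\varphi_j(x)^2 .$$
The Euclidean spectral function at distance $r$ is
$$p_\lambda(r)=\frac1{2\pi^2}\int_0^\lambda\frac{\sin\tau r}{\tau r}\,\tau^2\,d\tau=\frac{\sin\lambda r-\lambda r\cos\lambda r}{2\pi^2r^3}.$$

Write $dy=\theta_x(y)\,r^2\,dr\,d\xi$ in geodesic polar coordinates about $x$, and set
$$U(x,y)=\theta_x(y)^{-1/2},\qquad Q(x,y)=\frac{\Delta_yU(x,y)}{U(x,y)} .$$
The exponential map is $C^3$, so $U$ is $C^2$ on $\{d<\rho\}$. Also $U(x,x)=1$. Fix a bounded Borel function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Choose $A\ge1$ such that $|\chi|\le A$ and
$$A^{-1}\le U\le A,\qquad \rho^2|Q|\le A\qquad\text{on }\{d<\rho/2\}.$$

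For $0<\varepsilon<\rho/2$, let
$$a(x,y)=\frac{U(x,y)\,\chi(d(x,y)/\varepsilon)}{4\pi\,d(x,y)} .$$
For a chain of points $z=(z_0,\dots,z_{n+1})$, write
$$d_j=d(z_j,z_{j+1}),\qquad L=d_0+\dots+d_n,\qquad w(z)=4\pi L\prod_{j=0}^n a(z_j,z_{j+1}),$$
and $dz=dz_1\cdots dz_n$. Summing over loops at $x$ defines a signed measure $\nu_x$ on $[0,\infty)$:
$$\int F\,d\nu_x=\sum_{n\ge1}\int_{M^n}F(L)\,w(z)\prod_{j=1}^n\bigl(-V(z_j)\bigr)\,dz,\qquad z_0=z_{n+1}=x.\tag{1}$$

**Theorem 1 (Frank–Sabin).** *Let $V$ be in the Kato class and let $c=1/(8A^3)$. Suppose that $\varepsilon\le c\rho$ and $\omega_V(\varepsilon)\le c$. Then the series (1) converges in total variation, and for all $x\in M$ and $\lambda\ge0$,*
$$\Bigl|\,e(\lambda,x)-\frac{\lambda^3}{6\pi^2}-\int p_\lambda\,d\nu_x\Bigr|\le C\,\varepsilon^{-1}\bigl(\lambda^2+\varepsilon^{-2}\bigr),$$
*where $C$ depends only on $A$.*

This is [FS, Corollary 5.2], the main result from which the Weyl laws of that paper are derived. In their notation, $t=\lambda^2$, $p_\lambda(r)=\lambda^3\kappa(\lambda r)/16\pi$ and $U(x,y)=U_0(y,x)$. Reversing each loop shows that $\int p_\lambda\,d\nu_x$ is exactly their correction $-\frac12t^{3/2}r^V_{0,\varepsilon}(t,x)$. In terms of their geometric constants, one can take $A=\max(4\mathcal M_{\rho/2}\mathcal M'_{\rho/2},\|\chi\|_\infty)$.

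**Corollary 2.** *Let $V$ be in the Kato class, let $0<\eta\le1$, and put $R(\lambda)=\sup_x|e(\lambda,x)-\lambda^3/6\pi^2|$. As $\lambda\to\infty$:*

*(a) $R(\lambda)=o(\lambda^3)$.*

*(b) If $\omega_V(r)=O(r^\eta)$, then $R(\lambda)=O(\lambda^{3-\eta})$.*

*(c) If $V$ is bounded above or bounded below, the converse of (b) holds.*

Part (a) is [FS, Theorem 1.1]. Part (b) with $\eta=1$ contains [FS, Theorem 1.2], whose hypothesis
$$\sup_x\int_{d(x,y)<\varepsilon'}|V(y)|\,d(x,y)^{-2}\,dy<\infty$$
implies $\omega_V(r)=O(r)$. It also covers $V\in L^3$ and Coulomb singularities.

If $0<\eta<1$ and $V$ is $\gamma\,d(\cdot,x_0)^{\eta-2}$ plus a bounded function, with $\gamma\ne0$, then $\omega_V(r)\asymp r^\eta$. So (c) recovers the examples of [FS] for which the sharp pointwise law fails.

**Theorem 3.** *Let $V\in L^1(M)$ be real, with negative part $V_-$ infinitesimally form bounded with respect to $-\Delta$. Then the number $N_V(\lambda^2)$ of eigenvalues of $H$ not exceeding $\lambda^2$ satisfies*
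$$N_V(\lambda^2)=\frac{\operatorname{vol}M}{6\pi^2}\,\lambda^3+O(\lambda^2).$$

By Lemma 4 and Sobolev's inequality, this applies to the sum of a Kato class function and an $L^{3/2}$ function. That case is [FS, Theorem 1.3].

### Earlier proofs

For $V=0$, the sharp law is due to Avakumović [A], Levitan [L] and Hörmander [H].

The only proof of Theorem 1 known to us is that of [FS]. It expands the squared resolvent into Stieltjes transforms and exponentially small errors. It then applies a quantitative Tauberian theorem for the Stieltjes transform, which is derived from a quantitative Ingham–Karamata theorem. This takes Sections 2–5 and Appendix B of that paper.

For smooth metrics in all dimensions $N\ge2$, Huang and Zhang [HZ1] proved the analogue of Corollary 2(a), and the sharp pointwise law for $V\in L^N$. They showed sharpness on tori in [HZ2]. Huang and Sogge [HS] proved the sharp integrated law in all dimensions for $V\in L^1$ with $V_-$ in the Kato class. These proofs start from the sharp law for $V=0$. They use frequency decompositions of Duhamel's formula, heat kernel bounds for $H$, and pseudodifferential kernel estimates.

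### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. It replaces the approximate resolvent expansion by an identity with no error term, Proposition 7. Both Tauberian theorems of [FS] then give way to a short convolution argument. We assume no Weyl law, not even for $V=0$, and use no microlocal analysis.

The min–max proof of Theorem 3 and the equivalence in Corollary 2(b),(c) also appear to be new. We do not revisit the scaling profile of the examples or the Euclidean domains treated in [FS].

Several ingredients are known:

- The amplitude $U$ is Hadamard's, as used in [MP, A, FS].
- Mean value formulas for eigenfunctions are the basis of the method of Titchmarsh [T] and Il'in. See [IM] for spectral function bounds with Kato potentials.
- Lemma 5 is the inequality of Rodnianski and Schlag [RS], also used in [FS].
- Beceanu and Goldberg [BG] treat the three-dimensional wave kernel as a measure in time. Our loop measures are a local form of this idea.
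- The smoothing in Section 4 is that of [L, H].

## 2. Preliminaries

The first lemma is standard. It is needed to state the results, and it does not enter the constant in Theorem 1.

**Lemma 4.** *A Kato class potential is infinitesimally form bounded, so $H$ has compact resolvent. For large $s$, the operator $(H+s)^{-1}$ is bounded from $L^2$ to $C(M)$. In particular the $\varphi_j$ are continuous, and*
$$\sup_x\sum_j(E_j+s)^{-2}\varphi_j(x)^2<\infty.\tag{2}$$

*Proof.* Let $G_s=(s-\Delta)^{-1}$ for $s\ge1$. We use the classical facts that $G_s$ maps $L^2$ to $H^2\subset C(M)$, that $G_s1=1/s$, and that $0\le G_s(x,y)\le C_M/d(x,y)$.

Note that $V\in L^1$. For $V_m=V\mathbf 1_{\{|V|>m\}}$ and every $r>0$,
$$\|G_s|V_m|\|_\infty\le C_M\bigl(\omega_V(r)+\|V_m\|_1/r\bigr).$$
So the left side tends to $0$ as $m\to\infty$, uniformly in $s$. Since $|V-V_m|\le m$, it follows that $\beta_s=\|G_s|V|\|_\infty\to0$ as $s\to\infty$. It also follows that $G_sV$ maps $C(M)$ to itself, with norm at most $\beta_s$.

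Schur's test gives $\||V|^{1/2}G_s|V|^{1/2}\|\le\beta_s$, that is, $|V|\le\beta_s(s-\Delta)$ as forms. When $\beta_s<1$, the series $(H+s)^{-1}=\sum_{n\ge0}(-G_sV)^nG_s$ therefore converges both from $L^2$ to $H^1$ and from $L^2$ to $C(M)$. The sum in (2) is the squared norm of the functional $u\mapsto((H+s)^{-1}u)(x)$. ∎

**Normalization.** Replace $(g,V,\lambda,\varepsilon)$ by $(\varepsilon^{-2}g,\varepsilon^2V,\varepsilon\lambda,1)$, where $g$ is the metric. This preserves $A$ and the hypotheses of Theorem 1, and multiplies both sides of its conclusion by $\varepsilon^3$. So we assume $\varepsilon=1$. Until the end of Section 4, constants $C$ depend only on $A$.

On $\{d<1\}$, put
$$B(x,y)=Q(x,y)-V(y).$$
Then $|Q|\le Ac^2$, so $|B(x,y)|\le W(y):=|V(y)|+Ac^2$. Since $\theta_x\le A^2$, the constant function $1$ satisfies $\omega_1(r)\le2\pi A^2r^2$ for $r\le1$. Hence $\omega_W(1)\le2c$, and
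$$A^2\omega_W(1)\le\tfrac14.\tag{3}$$

**Lemma 5.** *Let $z_0,z_{n+1}\in M$, let $W_1,\dots,W_n\ge0$, and let $0<r\le\infty$. With $r\wedge1=\min(r,1)$,*
$$\int_{\{L<r\}}|w(z)|\prod_{j=1}^nW_j(z_j)\,dz\le(n+1)A^{2n+2}\prod_{j=1}^n\omega_{W_j}(r\wedge1).$$

*Proof.* The integrand vanishes unless every $d_j<r\wedge1$, and
$$|w(z)|\le A^{2n+2}\frac{L}{d_0\cdots d_n},\qquad\frac{L}{d_0\cdots d_n}=\sum_{i=0}^n\prod_{j\ne i}\frac1{d_j}.\tag{4}$$
In the $i$-th term, the chain is cut between $z_i$ and $z_{i+1}$. Integrate in the order $z_i,z_{i-1},\dots,z_1$, and then $z_{i+1},\dots,z_n$. The integration in $z_j$ contributes at most $\omega_{W_j}(r\wedge1)$. ∎

Define $\mu_x$ as in (1), with each factor $-V(z_j)$ replaced by $B(z_{j-1},z_j)$. By telescoping, the two products differ by at most $Ac^2\sum_{i=1}^n\prod_{j\ne i}W(z_j)$. Apply Lemma 5 and sum over $n$ using (3). Both series converge in total variation, and for all $r>0$,
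$$|\mu_x|([0,\infty))\le C,\qquad|\nu_x|([0,r))\le C\omega_V(r\wedge1),\qquad|\mu_x-\nu_x|([0,r))\le C(r\wedge1)^2\le Cr.\tag{5}$$

## 3. An exact formula

**Lemma 6 (mean value identity).** *Let $H\varphi=E\varphi$, and let $h\in C^\infty[0,\infty)$ vanish on $[\frac12,\infty)$. Then, with $d=d(x,y)$,*
$$h(0)\varphi(x)=\int_Ma(x,y)\bigl[(h''+Eh)(d)+B(x,y)h(d)\bigr]\varphi(y)\,dy.\tag{6}$$

*Proof.* The cutoff in $a$ equals $1$ on the support of $h(d)$. In polar coordinates about $x$, a radial function $v$ satisfies $\Delta v=v''+(2/r+\partial_r\log\theta_x)v'$. Since $2\partial_rU=-U\partial_r\log\theta_x$,
$$\Delta(Uv)=U\,(v''+2v'/r+Qv).$$
Take $v=h(r)/4\pi r$. Away from $x$, this gives
$$(\Delta-V+E)\bigl(a\,h(d)\bigr)=a\,\bigl[(h''+Eh)(d)+B\,h(d)\bigr].$$
If $h$ vanishes near $0$, then $a\,h(d)\in C^2(M)$. Testing the equation for $\varphi$ against this function shows that the right side of (6) is zero.

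For general $h$, we may therefore replace $h$ on the right side of (6) by $h_\delta(r)=h(r)\zeta(r/\delta)$. Here $\zeta$ is smooth, equals $1$ near $0$, and vanishes on $[1,\infty)$. As $\delta\to0$, the terms without $h_\delta''$ tend to $0$ by dominated convergence. The remaining term is
$$\int_0^\delta rh_\delta''(r)\,\Phi(r)\,dr,\qquad\Phi(r)=\frac1{4\pi}\int_{S^2}(\theta_x^{1/2}\varphi)(\exp_xr\xi)\,d\xi .$$
Now $\Phi(r)\to\varphi(x)$ as $r\to0$, while $\int r|h_\delta''|\,dr$ stays bounded and $\int rh_\delta''\,dr=h(0)$. So this term tends to $h(0)\varphi(x)$. ∎

Call $f$ a *test function* if it is real, even and Schwartz, and $\hat f(r)=\int_{\mathbb R}f(\tau)\cos(\tau r)\,d\tau$ is supported in $(-\frac12,\frac12)$. Its *profile* is the bounded smooth function
$$F(r)=\frac1{2\pi^2}\int_0^\infty f(\tau)\,\frac{\sin\tau r}{\tau r}\,\tau^2\,d\tau .$$
The function $k(r)=4\pi rF(r)=-\hat f'(r)/\pi$ vanishes for $r\ge\frac12$. Fourier inversion and an integration by parts give
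$$f(\tau)=\frac1\pi\int_0^\infty\hat f(s)\cos\tau s\,ds=\int_0^\infty k(s)\,\frac{\sin\tau s}{\tau}\,ds.\tag{7}$$
This extends $f$ to an entire function. Put $\tau_j=\sqrt{E_j}$, which is imaginary when $E_j<0$.

**Proposition 7.** *For every test function $f$ and every $x\in M$,*
$$\sum_jf(\tau_j)\,\varphi_j(x)^2=F(0)+\int F\,d\mu_x.\tag{8}$$
*Moreover, $|f(\tau_j)|\le C\|F\|_\infty$ for all $j$.*

*Proof.* Fix $j$ and let
$$h(r)=\int_0^\infty k(r+s)\,\frac{\sin\tau_js}{\tau_j}\,ds .$$
Then $h$ vanishes on $[\frac12,\infty)$, and $h(0)=f(\tau_j)$ by (7). Two integrations by parts give $h''+E_jh=k$. For $\ell\ge0$, Lemma 6 applied to $h(\ell+\cdot)$ reads
$$h(\ell)\varphi_j(x)=\int a(x,y)\,k(\ell+d)\,\varphi_j(y)\,dy+\int a(x,y)B(x,y)\,h(\ell+d)\varphi_j(y)\,dy .$$

The product $h(\ell+d)\varphi_j(y)$ in the last integral has the same form as the left side. Start at $\ell=0$ and substitute the identity into itself repeatedly. By (3), the remainder after $n$ steps is at most $4^{-n}\|h\|_{L^\infty[0,\infty)}\|\varphi_j\|_\infty$. Therefore
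$$f(\tau_j)\varphi_j(x)=\int_MK(x,y)\,\varphi_j(y)\,dy,\tag{9}$$
where, with $z_0=x$ and $z_{n+1}=y$,
$$K(x,y)=F(d(x,y))\,U(x,y)+\sum_{n\ge1}\int_{M^n}F(L)\,w(z)\prod_{i=1}^nB(z_{i-1},z_i)\,dz .$$
The kernel $K$ does not depend on $j$. By Lemma 5 and (3), the series converges absolutely and uniformly, and $|K|\le C\|F\|_\infty$. Since $L\ge d(x,y)$, the kernel vanishes for $d(x,y)\ge\frac12$. Evaluating (9) at a maximum point of $|\varphi_j|$ gives $|f(\tau_j)|\le C\|F\|_\infty$.

Each term of $K$ is continuous in $y$. To see this, expand $L/(d_0\cdots d_n)$ as in (4), and note that all cutoffs equal $1$ where $F(L)\ne0$. Every factor that depends on $y$ is then bounded and continuous, except $1/d_n$. Replacing $1/d_n$ by $1/\max(d_n,\delta)$ makes the integral continuous, by dominated convergence. By the proof of Lemma 5, this changes the integral by $O(\omega_W(\delta))$ uniformly in $y$, and $\omega_W(\delta)\to0$.

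By (9), the eigenfunction expansion of $K(x,\cdot)$ is $\sum_jf(\tau_j)\varphi_j(x)\varphi_j(\cdot)$. It converges uniformly, by (2), Cauchy–Schwarz and the rapid decay of $f$. The two continuous functions thus agree everywhere. Taking $y=x$ gives (8). ∎

## 4. Proof of Theorem 1

Fix a test function $\psi\ge0$ with $\hat\psi\ge0$ and $\int\psi=1$. For instance, let $\hat\psi$ be a multiple of $b*b$, where $b\ge0$ is an even bump function supported in $(-\frac14,\frac14)$. By the first formula in (7), $\psi>0$ on $[-1,1]$, and $\psi(i\sigma)$ increases from $\psi(0)$ to $\infty$ for $\sigma\ge0$.

**Negative eigenvalues.** Apply Proposition 7 to $\psi$. The bound $\psi(\tau_j)\le C$ forces $E_j\ge-C$. All terms on the left of (8) are nonnegative, so (5) gives
$$\sum_{E_j<0}\varphi_j(x)^2\le C.\tag{10}$$

**Smoothing.** Fix $x$, and define a positive measure and a function on $[0,\infty)$ by
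$$m=\sum_{E_j\ge0}\varphi_j(x)^2\,\delta_{\tau_j},\qquad q(\tau)=\frac{\tau^2}{2\pi^2}\Bigl(1+\int\frac{\sin\tau r}{\tau r}\,d\mu_x(r)\Bigr).$$
By (5), $|q(\tau)|\le C\tau^2$. The right side of (8) equals $\int_0^\infty fq\,d\tau$.

For a bounded interval $I\subset[0,\infty)$, the function $f_I=\psi*\mathbf 1_{I\cup(-I)}$ is a nonnegative test function. For $E_j<0$ we have $|f_I(\tau_j)|\le\int_{\mathbb R}|\psi(\tau_j-u)|\,du\le C$, because $|\tau_j|\le C$ and $\psi$ decays rapidly in horizontal strips. So (8) and (10) give
$$\Bigl|\int f_I\,dm-\int_0^\infty f_I\,q\,d\tau\Bigr|\le C.\tag{11}$$

First take $I=[l,l+1]$. On $I$ we have $f_I\ge\min_{[-1,1]}\psi>0$, so (11) gives
$$m([l,l+1])\le C(1+l)^2.$$
The measure $|q|\,d\tau$ obeys the same bound.

Next take $I=[0,\lambda]$. For $\tau\ge0$,
$$|f_I(\tau)-\mathbf 1_I(\tau)|\le\int_{|u|\ge|\tau-\lambda|}\psi(u)\,du\le C(1+|\tau-\lambda|)^{-4}.$$
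Replacing $f_I$ by $\mathbf 1_I$ in (11) therefore costs at most
$$C\sum_{l\ge0}(1+l)^2(1+|l-\lambda|)^{-4}\le C(1+\lambda^2).$$
Together with (10), this proves
$$\Bigl|\,e(\lambda,x)-\frac{\lambda^3}{6\pi^2}-\int p_\lambda\,d\mu_x\Bigr|\le C(1+\lambda^2).$$

**Replacing $\mu_x$ by $\nu_x$.** We may assume $\lambda>0$. Since $|\sin z-z\cos z|\le\min(z^3,2z)$ for $z\ge0$,
$$|p_\lambda(r)|\le\lambda^3\min\bigl(1,(\lambda r)^{-2}\bigr)=2\lambda^3\int_1^\infty\mathbf 1_{\{r<s/\lambda\}}\,\frac{ds}{s^3}.$$
Hence every finite signed measure $\sigma$ on $[0,\infty)$ satisfies
$$\Bigl|\int p_\lambda\,d\sigma\Bigr|\le2\lambda^3\int_1^\infty|\sigma|\bigl([0,s/\lambda)\bigr)\,\frac{ds}{s^3}.\tag{12}$$
For $\sigma=\mu_x-\nu_x$, the right side is at most $C\lambda^2$ by (5). This proves Theorem 1. ∎

## 5. Proof of Corollary 2

From now on, constants may depend on $M$ and $V$. Fix an admissible $\varepsilon$ and rescale so that $\varepsilon=1$.

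**Parts (a) and (b).** Theorem 1, (5) and (12) give
$$R(\lambda)\le C(1+\lambda^2)+C\lambda^3\int_1^\infty\omega_V\bigl((s/\lambda)\wedge1\bigr)\,\frac{ds}{s^3}.$$
Part (a) follows by dominated convergence. Part (b) follows by inserting $\omega_V(r)\le Cr^\eta$.

**Part (c).** Suppose $R(\lambda)\le C(1+\lambda)^{3-\eta}$. Choose an even $F\in C_c^\infty(-\frac12,\frac12)$ with $0\le F\le1$ and $F=1$ on $[-\frac14,\frac14]$. It is the profile of the test function $f$ given by the second formula in (7). For $0<r\le1$, the test function $r^3f(r\,\cdot)$ has profile $F(\cdot/r)$. Apply (8) to it, use (10), and integrate by parts:
$$\int F(\cdot/r)\,d\mu_x=O(r^3)-r^4\int_0^\infty f'(r\tau)\Bigl(e(\tau,x)-\frac{\tau^3}{6\pi^2}\Bigr)d\tau=O(r^\eta).$$
This holds uniformly in $x$, and by (5) it also holds with $\nu_x$ in place of $\mu_x$.

By Lemma 5, the terms $n\ge2$ of (1) contribute $O(\omega_V(r)^2)$. The term $n=1$ is
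$$-\int_MF\Bigl(\frac{2d(x,z)}r\Bigr)\frac{U(x,z)\,U(z,x)}{2\pi\,d(x,z)}\,V(z)\,dz .$$
For one choice of sign, $|V|\le\pm V+C$. The constant contributes $O(r^2)$ to this integral. Taking the supremum over $x$, we obtain
$$\omega_V(r/8)\le Cr^\eta+C\omega_V(r)^2 .$$
Choose $r_0\le1$ with $C\omega_V(r_0)\le\frac1{16}$. Then $u(r)=r^{-\eta}\omega_V(r)$ satisfies $u(r/8)\le8C+u(r)/2$ for $r\le r_0$. So $u$ is bounded along the sequence $8^{-n}r_0$. Since $\omega_V$ is monotone, $\omega_V(r)=O(r^\eta)$. ∎

**Remark.** If one wants only (a) and grants the classical case $V=0$ from [MP], then Lemma 4 and Carleman's resolvent method suffice. Let $S_V(s,x)$ be the sum in (2). Then $S_0\sim(8\pi\sqrt s)^{-1}$ uniformly in $x$. The series in Lemma 4 gives
$$\|(H+s)^{-1}-G_s\|_{L^2\to L^\infty}=o\bigl(\|G_s\|_{L^2\to L^\infty}\bigr),$$
so $S_V\sim(8\pi\sqrt s)^{-1}$ uniformly as well. For any $\lambda_k\to\infty$ and $x_k\in M$, the second-order Stieltjes transforms of the measures $\lambda_k^{-3}\sum_j\varphi_j(x_k)^2\delta_{E_j/\lambda_k^2}$ thus converge to that of $d(t^{3/2}/6\pi^2)$. The continuity theorem for these transforms gives (a).

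## 6. Proof of Theorem 3

We use Theorem 1 only for $V=0$. In that case it gives $e_0(\lambda,x)=\lambda^3/6\pi^2+O(\lambda^2)$ for the free spectral function, and hence the asserted formula for $N_0$.

Let $\lambda$ be large and let $P=\mathbf 1(-\Delta\le4\lambda^2)$. The nonnegative finite rank operator $P|V|P$ has trace
$$\int_M|V(x)|\,e_0(2\lambda,x)\,dx\le C\lambda^3 .$$
So at most $C\lambda^2$ of its eigenvalues exceed $\lambda$. Let $X$ be the orthogonal complement of the corresponding eigenvectors. These lie in the range of $P$, so $PX\subset X$ and
$$\int|V|\,|Pu|^2\le\lambda\|Pu\|^2\qquad(u\in X).$$

If $u\in X$ lies in the range of $\mathbf 1(-\Delta\le\lambda^2-\lambda)$, then $u=Pu$, and so $\langle u,Hu\rangle\le\lambda^2\|u\|^2$.

Now let $u\in X$ lie in the form domain of $H$ and in the range of $\mathbf 1(-\Delta>\lambda^2+3\lambda)$. Write $u=u_1+u_2$ with $u_1=Pu$. By the form bound on $V_-$,
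$$\int V_-|u|^2\le2\int|V||u_1|^2+2\int V_-|u_2|^2\le2\lambda\|u_1\|^2+\tfrac12\|\nabla u_2\|^2+C\|u_2\|^2 .$$
Since $\|\nabla u_2\|^2\ge4\lambda^2\|u_2\|^2$, it follows that
$$\langle u,Hu\rangle\ge(\lambda^2+\lambda)\|u_1\|^2+(2\lambda^2-C)\|u_2\|^2\ge(\lambda^2+\lambda)\|u\|^2 .$$

The min–max principle now gives
$$N_0(\lambda^2-\lambda)-C\lambda^2\le N_V(\lambda^2)\le N_0(\lambda^2+3\lambda)+C\lambda^2 .$$
Both bounds equal $\lambda^3\operatorname{vol}M/6\pi^2+O(\lambda^2)$. ∎
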